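# Multi-bubble solutions for the energy-critical wave equation in four dimensions without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solutions of the focusing cubic wave equation in $\mathbb R^4$ which concentrate at several points in infinite time. Such solutions were known only when the points form a single orbit of a finite orthogonal group. We construct them at any $k\ge2$ distinct points. We also prove that all pure multi-bubbles made of positive, separated bubbles of comparable size obey the same law. Their scales are determined, up to a bounded factor, by the Perron eigenvalue and eigenvector of the interaction matrix. The result is a dynamical counterpart of the construction of Pistoia, Rago and Vaira for the four-dimensional Brezis–Nirenberg problem.

## 1. Introduction and main results

We are concerned with the focusing energy-critical wave equation
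$$u_{tt}-\Delta u=u^3,\qquad (t,x)\in\mathbb R\times\mathbb R^4. \tag{1.1}$$
It preserves the energy $E(u,u_t)=\int \frac12u_t^2+\frac12|\nabla u|^2-\frac14u^4$. Its positive stationary solutions are the bubbles
$$\mathcal U_{\delta,\xi}(x)=\frac{\alpha\,\delta}{\delta^2+|x-\xi|^2},\qquad \alpha=2\sqrt2,\quad \delta>0,\quad \xi\in\mathbb R^4 .$$
We write $\mathcal U=\mathcal U_{1,0}$ and $E_0=E(\mathcal U,0)$.

Since the work of Kenig and Merle [KM], much effort has gone into describing solutions which stay bounded in the energy space. In the radial case they split into bubbles and radiation, by Duyckaerts, Kenig, Martel and Merle [DKMM] and Jendrej and Lawrie [JL2]. Without symmetry, Duyckaerts, Jia, Kenig and Merle [DJKM] obtained a decomposition into travelling waves along a sequence of times.

A complementary question is which configurations really occur. One concentrating bubble was built by Krieger, Schlag and Tataru [KST] in dimension three and by Hillairet and Raphaël [HR] in dimension four. Jendrej [J] found radial two-bubbles in dimension six. Multi-solitons were constructed by Martel and Merle [MM] and by Kadar [K]. In dimension five, Jendrej and Martel [JM] built solutions which concentrate in infinite time at any $k\geq 2$ given points. Jendrej, Zhang and Zhao [JZZ] studied the rigidity of that regime, assuming comparable scales and convergent centres.

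Dimension four is borderline, because $\mathcal U$ just fails to be square integrable. The closest result to ours is due to Gu, Jendrej and Zhao [GJZ]. They assume that $z_1,\dots,z_k$ form one orbit of a finite orthogonal group, and construct a solution concentrating at these points with a common scale $\delta(t)$ such that
$$\log\frac1{\delta(t)}=\Big(\frac92\sum_{j\ne1}|z_j-z_1|^{-2}\Big)^{1/3}t^{2/3}+O(t^{1/3}). \tag{1.2}$$
To our knowledge, neither existence at general points nor rigidity was known in dimension four. We settle both here.

For $k\ge2$ let $\mathcal X_k=\{\boldsymbol\xi\in(\mathbb R^4)^k:\ \xi_i\ne\xi_j\text{ for }i\ne j\}$. For $\boldsymbol\xi\in\mathcal X_k$ define the symmetric matrix $A(\boldsymbol\xi)$ by
$$A_{ii}=0,\qquad A_{ij}=|\xi_i-\xi_j|^{-2}\quad(i\neq j).$$
By the Perron–Frobenius theorem its largest eigenvalue $\mu(\boldsymbol\xi)$ is positive and simple. It has a unit eigenvector $\mathbf e(\boldsymbol\xi)=(e_1,\dots,e_k)$ with positive entries, and both depend smoothly on $\boldsymbol\xi$. We set
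$$S(\boldsymbol\xi)=(e_1+\dots+e_k)^2 .$$
Throughout, $\|f\|=\|\nabla f\|_2$.

**Definition 1.1.** A solution $u$ of (1.1) on $[T,\infty)$ is a *pure $k$-bubble* if there are continuous functions $\boldsymbol\delta(t)\in(0,\infty)^k$ and $\boldsymbol\xi(t)$, the latter with values in a compact subset of $\mathcal X_k$, such that as $t\to\infty$
$$\Big\|u(t)-\sum_{i=1}^k\mathcal U_{\delta_i(t),\xi_i(t)}\Big\|+\|u_t(t)\|_2\to0,\qquad|\boldsymbol\delta(t)|\to0,\qquad\liminf\frac{\min_i\delta_i(t)}{|\boldsymbol\delta(t)|}>0 .$$

Our results are the following.

**Theorem 1.2.** *For every $k\ge2$ and every $\mathbf z\in\mathcal X_k$ there is a pure $k$-bubble with $\boldsymbol\xi(t)\to\mathbf z$.*

**Theorem 1.3.** *Let $u$ be any pure $k$-bubble, $k\geq2$. Then $\boldsymbol\xi(t)$ converges to some $\mathbf z\in\mathcal X_k$. Let $\mu,\mathbf e,S$ be evaluated at $\mathbf z$. After multiplying each $\delta_i(t)$ by a factor tending to $1$, we have for large $t$*
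$$C^{-1}\le\frac{|\boldsymbol\delta(t)|}{t^{S/3}\exp\big(-(9\mu/2)^{1/3}\,t^{2/3}\big)}\le C,\qquad\Big|\frac{\boldsymbol\delta(t)}{|\boldsymbol\delta(t)|}-\mathbf e\Big|\le Ct^{-1/3}, \tag{1.3}$$
$$\Big\|u(t)-\sum_{i=1}^k\mathcal U_{\delta_i(t),z_i}\Big\|+\|u_t(t)\|_2\le|\boldsymbol\delta(t)|^{1/2}. \tag{1.4}$$

Theorem 1.2 removes the symmetry assumption of [GJZ]. Theorem 1.3 is new even for symmetric configurations, where it replaces the remainder in (1.2) by $-\frac k3\log t+O(1)$. We do not treat bubbles of different signs or of non-comparable sizes.

The guiding idea comes from Pistoia, Rago and Vaira [PRV]; see also König and Laurain [KL] and Bahri, Li and Rey [BLR]. For $-\Delta u=u^3+\varepsilon u$ in a four-dimensional domain, they use local Pohozaev identities to show that the equations for the scales form an eigenvalue problem for the Green–Robin matrix. Its least eigenvalue $\Lambda_1$ fixes the common rate $e^{-8\pi^2\Lambda_1/\varepsilon}$, and its positive eigenvector fixes the ratios. In the whole space that matrix is $-A/4\pi^2$. Formally, $u_{tt}$ acts in (1.1) like a linear term with $\varepsilon=-\dot L^2$, where $L=-\log|\boldsymbol\delta|$. This suggests $L\dot L^2\approx2\mu$, the leading term of (1.3).

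For the wave equation the Pohozaev identities only give inequalities. We show that these suffice. The positivity of $\mathbf e$ allows us to add them, and the simplicity of $\mu$, combined with conservation of energy, then controls everything else. No refined approximate solution is needed.

Several tools are borrowed. Virial corrections with almost flat cut-offs go back to Raphaël and Szeftel [RS] and to [J, JM]. Their combination with conservation of energy follows Jendrej and Lawrie [JL1], and Rodriguez [Ro] in a logarithmic setting. The shooting and compactness arguments follow Merle [M] and Côte, Martel and Merle [CMM].

Section 2 derives a reduced system of differential inequalities. Section 3 analyses it and proves both theorems. Section 4 contains examples, and Appendix A contains the technical estimates.

## 2. The reduction procedure

### 2.1. Preliminaries

We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, $\omega=2\pi^2$ for the area of $\mathbb S^3$, and $\mathcal E=\dot H^1\times L^2$. A solution on an interval $I$ satisfies $(u,u_t)\in C(I;\mathcal E)$ and $u\in L^3_{\rm loc}(I;L^6)$.

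The Strichartz estimates [GV] bound the $L^3L^6$ norm of $u$ and the $L^\infty\mathcal E$ norm of $(u,u_t)$ by the energy norm of the data plus $\|u_{tt}-\Delta u\|_{L^1L^2}$. The usual contraction argument gives local well-posedness, continuous dependence, conservation of energy, and the following property.

**(C)** There is $\varrho_*>0$ such that, for every compact $\mathcal C\subset\mathcal E$, there is $T_*>0$ for which all data within distance $\varrho_*$ of $\mathcal C$ give solutions on $[-T_*,T_*]$ with $L^3L^6$ norm at most $1$.

We also use the following facts on $-\Delta-3\mathcal U^2$; see [R, DM].

- Its kernel in $\dot H^1$ is spanned by $\psi^0=\mathcal U+x\cdot\nabla\mathcal U$ and $\psi^l=\partial_l\mathcal U$, $1\le l\le4$.
- It has exactly one negative eigenvalue $-\nu^2$. The eigenfunction $Y$, with $\|Y\|_2=1$, is smooth, radial, exponentially decaying and orthogonal to all $\psi^l$.
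- Its quadratic form $Q_0$ is nonnegative on $\{f\in\dot H^1:\langle f,Y\rangle=0\}$, and vanishes there only on the kernel.

### 2.2. The ansatz

Fix a compact set $\mathcal K\subset\mathcal X_k$ and $c_0>0$. Constants $C_*,c_*$ depend only on $\mathcal K$ and $c_0$. Choose $R\in(0,1)$ with $|\xi_i-\xi_j|\ge4R$ on $\mathcal K$ for $i\ne j$. Set
$$\sigma=|\boldsymbol\delta|,\quad r_i=|x-\xi_i|,\quad B_i=B(\xi_i,R),\quad U_i=\mathcal U_{\delta_i,\xi_i},\quad W=\sum_iU_i,$$
$$\psi_i^l=\delta_i^{-1}\psi^l\Big(\frac{x-\xi_i}{\delta_i}\Big),\qquad Y_i=\delta_i^{-2}Y\Big(\frac{x-\xi_i}{\delta_i}\Big).$$

Suppose $u(t)$ is close in $\dot H^1$ to such a sum, with small comparable scales. By the implicit function theorem we can change $\delta_i,\xi_i$ by at most a constant times $\delta_i\|u-W\|$ so that
$$u=W+\phi,\qquad\langle\phi,U_i^2\psi_i^l\rangle=0\quad(1\le i\le k,\ 0\le l\le4). \tag{2.1}$$
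The new parameters are locally unique, depend continuously on $u$, and are $C^1$ in time.

We say that **(H)** holds on a time interval if $u$ is a solution of the form (2.1) there and
$$E(u,u_t)=kE_0,\qquad\boldsymbol\xi\in\mathcal K,\qquad\delta_i\ge c_0\sigma,\qquad\varrho:=\sigma+\|\phi\|+\|u_t\|_2\le\varrho_0 .$$
Here $\varrho_0\le\varrho_*$ is a small constant, which will be reduced finitely many times. A pure $k$-bubble satisfies (H) for large $t$, for suitable $\mathcal K$ and $c_0$. From now on $A,\mu,\mathbf e,S$ are evaluated at $\boldsymbol\xi(t)$.

### 2.3. The fast modes

Define
$$y_i^\pm=\langle u_t,Y_i\rangle\pm\frac\nu{\delta_i}\langle\phi,Y_i\rangle,\qquad N=\max_{i,\pm}|y_i^\pm|,\qquad\Theta^\pm=\sigma^{-3/2}\max_i|y_i^\pm| .$$
The next lemma is proved in the Appendix.

**Lemma 2.1.** *Under* (H),
$$|\dot{\boldsymbol\delta}|+|\dot{\boldsymbol\xi}|\le C_*\varrho,\qquad\Big|\dot y_i^\pm\mp\frac\nu{\delta_i}y_i^\pm\Big|\le C_*\frac{\varrho^2}\sigma, \tag{2.2}$$
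$$\|u_t\|_2^2+c_*\|\phi\|^2\le2\omega\alpha^2\,\boldsymbol\delta\cdot A\boldsymbol\delta+C_*(\varrho^3+N^2). \tag{2.3}$$

Clearly $N\le C_*\varrho$, and (2.3) gives $\varrho\le C_*(\sigma+N)$. So if $|y_i^\pm|\ge\max\{\sigma^{3/2},N/3\}$, then $\varrho^2\le C_*\varrho_0^{1/2}|y_i^\pm|$. At such times (2.2) yields
$$\pm\frac d{dt}\log|y_i^\pm|\ge\frac\nu{2\sigma},\qquad\pm\frac d{dt}\log\frac{|y_i^\pm|}{\sigma^{3/2}}\ge\frac\nu{2\sigma}. \tag{2.4}$$

**Lemma 2.2.** *A pure $k$-bubble satisfies $N\le\sigma^{3/2}$ for large $t$.*

*Proof.* Suppose $\Theta^+\ge\max\{1,\Theta^-\}$ at some large time. At any such time, (2.4) shows that $\Theta^+$ is strictly increasing, and that $\Theta^-$ is strictly decreasing if $\Theta^-=\Theta^+$. Hence the inequality persists. By (2.4), $\max_i|y_i^+|$ then increases forever, which contradicts $\varrho\to0$.

Therefore $\Theta^+<\max\{1,\Theta^-\}$ for large $t$. Whenever $\Theta^-\ge1$, (2.4) now shows that $\log\Theta^-$ decreases at rate at least $\nu/2\varrho_0$. So eventually $\Theta^-\le1$, and then $\Theta^+<1$. ∎

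We say that **(H′)** holds if (H) holds and $N\le3\sigma^{3/2}$. This condition is invariant under time reversal. It implies
$$\varrho\le C_*\sigma,\qquad\|u_t\|_2^2+c_*\|\phi\|^2\le2\omega\alpha^2\,\boldsymbol\delta\cdot A\boldsymbol\delta+C_*\sigma^3. \tag{2.5}$$

### 2.4. The slow modes

Assume (H′). Let $\theta\in(0,1)$, to be fixed in Lemma 3.1. Choose a smooth $\zeta:[0,\infty)\to[0,1]$, equal to $1$ near $0$, vanishing on $[R,\infty)$, and such that $|r\zeta'(r)|\le\theta$. Let $\chi$ be a smooth cut-off, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The number $\varrho_0$, the constants $c,C$ and the symbols $O,\lesssim,\asymp$ may depend on $\theta$. The constants $C_*,c_*$ may not.

Put $\zeta_i=\zeta(r_i)$ and define the local masses $\mathbf m=(m_1,\dots,m_k)$ by $m_i^2=\int\zeta_iu^2$. Since $\|u-U_i\|_{L^4(B_i)}+\|U_i\|_{L^{4/3}(B_i)}\lesssim\sigma$, we have
$$m_i^2=\omega\alpha^2\delta_i^2\big(\log(1/\sigma)+O(1)\big).$$
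Define the large number $L$ by $|\mathbf m|^2=\omega\alpha^2Le^{-2L}$, and set
$$\kappa=L^{-1/2},\qquad\ell=L+\frac S2\log L,\qquad\tilde\delta_i=\frac{m_i}{\alpha\sqrt{\omega L}} .$$
Then
$$L=\log(1/\sigma)+O(1),\qquad\tilde\delta_i=\delta_i\big(1+O(\kappa^2)\big). \tag{2.6}$$

The main direction of motion is
$$\Phi=\sum_ie_i\Phi_i,\qquad\Phi_i=\frac{\chi(\kappa r_i)}{e^{-2L}+r_i^2}.$$
Let $a=\langle u,\Phi\rangle$, and write $u_t=b\Phi+v$ with $\langle v,\Phi\rangle=0$. A superscript $\perp$ denotes the component of a vector of $\mathbb R^k$ orthogonal to $\mathbf e$. We measure the deviation from the expected behaviour by
$$\eta=\sigma^{-1}\big(|\boldsymbol\delta^\perp|+\|v\|_2+\|\phi\|\big)\le C_* .$$
Note that $c_*\sigma\le\mathbf e\cdot\boldsymbol\delta\le\sigma$. The following proposition is also proved in the Appendix.

**Proposition 2.3.** *Under* (H′) *we have $\dot L=O(\kappa)$, $\|\Phi\|_2^2=\omega\ell+O(1)$, and*
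$$a=\alpha\omega\ell\,(\mathbf e\cdot\boldsymbol\delta)\big(1+O(\kappa^2+\kappa\eta)\big),\qquad\dot a=\langle u_t,\Phi\rangle+O(\kappa\sigma), \tag{2.7}$$
$$\Big|\frac d{dt}\mathbf m^\perp\Big|\le\|v\|_2+C\kappa^2\sigma. \tag{2.8}$$
*Moreover, there is a $C^1$ function $D$ such that*
$$D=\langle u_t,\Phi\rangle+O\big(\sigma(\kappa+\eta)\big),\qquad\dot D\ge2\omega\alpha\mu\,\mathbf e\cdot\boldsymbol\delta-\sigma\big(C_*\theta\eta^2+C\kappa^2\big). \tag{2.9}$$

### 2.5. A system of inequalities

Set $\gamma=\sqrt{2\mu/\ell}$ and $\mathfrak n=\alpha\sqrt{2\omega\mu}\;\mathbf e\cdot\boldsymbol\delta$, and define
$$q=\frac D{\gamma a},\qquad w=\frac{\sqrt{\omega L}\,|\mathbf m^\perp|}a,\qquad V=\frac{\|v\|_2}{\mathfrak n},\qquad G=\frac{\|\phi\|}{\mathfrak n}.$$
We have $\gamma\asymp\kappa$, $\dot\gamma/\gamma=O(\kappa^3)$ and $a\asymp\sigma L$. By (2.7),
$$\gamma a=\mathfrak n\|\Phi\|_2\big(1+O(\kappa^2+\kappa\eta)\big),\qquad\gamma^2a=2\omega\alpha\mu\,(\mathbf e\cdot\boldsymbol\delta)\big(1+O(\kappa^2+\kappa\eta)\big).$$
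With (2.6) and (2.9) this gives
$$q=\frac{\langle u_t,\Phi\rangle}{\mathfrak n\|\Phi\|_2}+O(\kappa^2+\kappa\eta),\qquad w=\frac{|\boldsymbol\delta^\perp|}{\mathbf e\cdot\boldsymbol\delta}+O(\kappa^2+\kappa\eta). \tag{2.10}$$
In particular $|q|+w\le C_*$.

Since $\mu$ is simple, there is $\tau\in(0,1)$, depending only on $\mathcal K$, such that
$$\boldsymbol\delta\cdot A\boldsymbol\delta\le\mu\big((\mathbf e\cdot\boldsymbol\delta)^2+\tau^2|\boldsymbol\delta^\perp|^2\big). \tag{2.11}$$

Introduce the slow time $s$ by $ds=\gamma\,dt$, and denote $d/ds$ by a prime. Let $\mathcal R$ stand for any quantity with
$$|\mathcal R|\le C_*\theta\eta^2+C\kappa^2 .$$
By Young's inequality this includes $O(\kappa\eta)$. We obtain the reduced system
$$(\log a)'=q+O(\kappa^2+\kappa\eta), \tag{2.12}$$
$$q'\ge1-q^2+\mathcal R, \tag{2.13}$$
$$q^2+V^2+c_*G^2\le1+\tau^2w^2+\mathcal R, \tag{2.14}$$
$$w'\le V-qw+C\kappa\quad\text{a.e.} \tag{2.15}$$

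Indeed, (2.12) follows from (2.7) and (2.9). For (2.13), use (2.9) and (2.12) in
$$q'=\frac{\dot D}{\gamma^2a}-q(\log a)'-q(\log\gamma)'.$$
For (2.14), divide (2.5) by $\mathfrak n^2$ and use (2.10), (2.11) and $\|u_t\|_2^2=\langle u_t,\Phi\rangle^2/\|\Phi\|_2^2+\|v\|_2^2$. Finally, (2.15) follows from (2.8), (2.12) and $\sqrt{\omega L}/(\gamma a)=(1+O(\kappa))/\mathfrak n$.

## 3. The reduced problem

Both theorems rest on the following lemma, which is proved in §3.3. Let $q_*=(1+\tau)/2$.

**Lemma 3.1.** *One can fix $\theta$, then $\varrho_0$, and $M\geq1$ so that the following holds under* (H′), *with $\mathcal F=w^2+M(1-q)_+$.*

1. *If $|q|\le q_*$, then $q'\ge c>0$.*
2. *$\eta^2+|q-1|\le C(\mathcal F+\kappa^2)$.*
3. *$\mathcal F'\le-c\mathcal F+C\kappa^2$ almost everywhere on $\{q\ge q_*\}$.*

By (2.12) and (2.2), on $\{q\ge q_*\}$ we also have
$$\dot a\asymp\kappa a,\qquad|\dot{\boldsymbol\xi}|\lesssim\sigma\lesssim\dot a. \tag{3.1}$$

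### 3.1. Proof of Theorem 1.3

By Lemma 2.2, the reversed solution $u(-t)$ satisfies (H′) on an interval $(-\infty,t_0]$. We work with it first. Since $a\to0$ as $t\to-\infty$ and $(\log a)'$ is bounded, the slow time ranges over a half-line $(-\infty,s_0]$.

We claim that $q\ge q_*$ everywhere. Suppose $q(s_1)<q_*$. By Lemma 3.1(1), going backwards from $s_1$, the function $q$ enters $(-\infty,-q_*)$ in finite time and stays there. Then (2.12) shows that $a$ is decreasing near $-\infty$. This is impossible, because $a>0$ and $a\to0$ there.

So $a$ is increasing. Since $\kappa^{-2}\asymp\log(1/a)$, we get $\kappa(s')\lesssim\kappa(s)$ for $s'\le s$. As $\mathcal F$ is bounded, Lemma 3.1(3) gives
$$\mathcal F(s)\le C\int_{-\infty}^se^{-c(s-s')}\kappa(s')^2\,ds'\lesssim\kappa(s)^2 .$$
By Lemma 3.1(2) and (2.12),
$$\eta\lesssim\kappa,\qquad(\log a)'=1+O(\kappa^2). \tag{3.2}$$
By (3.1), $\boldsymbol\xi$ has a limit $\mathbf z$, and $|\boldsymbol\xi-\mathbf z|\lesssim a$. Thus $\mu,\mathbf e,S$ differ from their values at $\mathbf z$ by $O(a)$, and we now use those values.

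Return to the original time direction and put $X=\log(1/a)$. From $a\asymp Le^{-L}$ we get
$$\ell=X+\varsigma\log X+O(1),\qquad\varsigma=1+S/2 .$$
By (3.2), $\sqrt\ell\,\dot X=\sqrt{2\mu}\,(1+O(1/X))$, that is,
$$\Big(X^{1/2}+\frac\varsigma2X^{-1/2}\log X+O(X^{-1/2})\Big)\dot X=\sqrt{2\mu}.$$
Integration gives
$$\sqrt{2\mu}\;t=\tfrac23X^{3/2}+\varsigma X^{1/2}\log X+O(X^{1/2})=\tfrac23\ell^{3/2}+O(\ell^{1/2}).$$
Hence $\ell=(9\mu/2)^{1/3}t^{2/3}+O(1)$, and
$$L=(9\mu/2)^{1/3}t^{2/3}-\frac S3\log t+O(1).$$
With (2.6) and $\eta\lesssim\kappa\asymp t^{-1/3}$, this proves (1.3).

For (1.4) we use the quantities $P_i,Z_i$ of (A.7) and (A.8) below. Both tend to zero. Since $|\dot P_i|\lesssim\sigma^2\lesssim-a\dot a$, we have $|P_i|\lesssim a^2$. Then (A.8) gives
$$|c_1\dot\xi_i-\dot Z_i|\lesssim a^2\lesssim-a^{3/4}\dot a .$$
Therefore $|\xi_i-z_i|\lesssim|Z_i|+a^{7/4}\lesssim\sigma^{5/3}$, and so $\|U_i-\mathcal U_{\delta_i,z_i}\|\lesssim\sigma^{2/3}$. Together with $\varrho\lesssim\sigma$, this proves (1.4). ∎

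### 3.2. Proof of Theorem 1.2

Let $\mathcal K\subset\mathcal X_k$ be a closed ball centred at $\mathbf z$, and let $c_0=\frac14\min_ie_i(\mathbf z)$. Fix $\theta$ and $\varrho_0$ as in Lemma 3.1. Let $\sigma_0\ll\varrho_0$ be a small constant, and let $\sigma_n\to0^+$. We build solutions whose scales grow from $\sigma_n$ to $\sigma_0$, and then reverse time.

**Step 1: the data.** Take $\boldsymbol\delta(0)=\sigma_n\mathbf e(\mathbf z)$ and $\boldsymbol\xi(0)=\mathbf z$. For $\mathbf c$ in the cube $[-2\sigma_n^{3/2},2\sigma_n^{3/2}]^k$ set
$$u(0)=W,\qquad u_t(0)=b_0\,\Xi+\sum_ic_iY_i,\qquad\Xi=\alpha^{-1}\sum_ie_i\mathbf 1_{B_i}\,\partial_{\delta_i}U_i .$$
We choose $b_0>0$ so that the energy equals $kE_0$. By (A.2) this means that $\|u_t(0)\|_2^2$ takes a prescribed value $2\omega\alpha^2\mu\sigma_n^2+O(\sigma_n^3)$. The resulting quadratic equation has one positive root $b_0\asymp\kappa\sigma_n$, which is continuous in $\mathbf c$.

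The numbers $\langle\Xi,Y_i\rangle$ and $\langle Y_j,Y_i\rangle$, $j\ne i$, are exponentially small, because $Y$ decays exponentially and $\langle Y,\psi^0\rangle=0$. Hence
$$y_i^\pm(0)=c_i+o(\sigma_n^{3/2}). \tag{3.3}$$
Also $\|\Xi-\Phi\|_2^2=O(\log L)$, so $u_t(0)=b_0\Phi+o(\sigma_n)$ in $L^2$. By (2.10), $q(0)\to1$ and $\mathcal F(0)\to0$, uniformly in $\mathbf c$.

**Step 2: a priori bounds.** Let $T(\mathbf c)$ be the first time at which $\Theta^+\ge1$ or $\sigma=\sigma_0$. We claim that, for large $n$, this time is finite and (H′) holds on $[0,T(\mathbf c)]$.

Consider an interval $[0,t]$ on which (H′) holds, $\Theta^+\le1$ and $\sigma\le\sigma_0$. On it we have the following.

- By (3.3) and (2.4), $\Theta^-<3$. By (2.5), $\varrho\le C_*\sigma_0<\varrho_0$.
- By Lemma 3.1, $q\ge q_*$ and $\eta^2\le C\mathcal F(0)+C/\log(1/\sigma_0)$.
- By (3.1), $|\boldsymbol\xi-\mathbf z|\lesssim a\lesssim\sigma^{1/2}$.

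For $\sigma_0$ small and $n$ large, $\boldsymbol\xi$ therefore stays in the interior of $\mathcal K$, and $\delta_i\ge2c_0\sigma$. So none of the constraints in (H′) is reached. Since $a$ increases, $\sigma$ is bounded below, and (C) prevents blow-up. Finally, $\dot a\asymp\kappa a$ forces $T(\mathbf c)<\infty$. This proves the claim.

**Step 3: shooting.** Suppose that $\sigma(T(\mathbf c))<\sigma_0$ for every $\mathbf c$. Then $\Theta^+(T(\mathbf c))\ge1$. By (2.4), $\Theta^+$ is strictly increasing whenever $\Theta^+\ge1$. Continuous dependence then shows that $T(\mathbf c)$ is continuous.

Thus $\mathbf c\mapsto(y_i^+(T(\mathbf c)))_i$ is continuous and has no zero in the cube. On the boundary $T(\mathbf c)=0$, and (3.3) shows that the map has Brouwer degree one. This is a contradiction. So for some $\mathbf c$ the solution reaches $\sigma=\sigma_0$, at a time $T_n$.

**Step 4: the limit.** Let $u_n(t)=u(T_n-t)$ for $0\le t\le T_n$. By (3.1), $X=\log(1/a)$ satisfies $\dot X\asymp X^{-1/2}$ along $u_n$. With constants independent of $n$, we get
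$$\log\frac1\sigma\asymp(1+t)^{2/3},\qquad\varrho\lesssim\sigma,\qquad|\boldsymbol\xi-\mathbf z|\lesssim\sigma^{1/2},\qquad\delta_i\ge c_0\sigma. \tag{3.4}$$
In particular $T_n\to\infty$. The parameters are uniformly Lipschitz, so along a subsequence they converge locally uniformly. By (C) and (3.4), $u_n$ is bounded in $L^3([0,T];L^6)$ for each $T$.

Moreover $(u_n,\partial_tu_n,\partial_t^2u_n)$ is bounded in $L^\infty(\dot H^1\times L^2\times\dot H^{-1})$. Along a further subsequence, $u_n\to u$ in $L^3_{\rm loc}$ of space-time, and $(u_n,\partial_tu_n)(t)\rightharpoonup(u,u_t)(t)$ in $\mathcal E$ for every $t$. The limit solves (1.1) in distributions, and $u^3\in L^1_{\rm loc}L^2$. By the linear theory it is a solution in the sense of §2.1.

By weak lower semicontinuity, (3.4) holds for $u$ and the limit parameters. Hence $u$ is a pure $k$-bubble with $\boldsymbol\xi(t)\to\mathbf z$. ∎

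### 3.3. Proof of the key lemma

Since $\eta\le C_*$, we can make $|\mathcal R|\le\frac12(1-q_*^2)$ by taking first $\theta$ and then $\varrho_0$ small. Then (1) follows from (2.13).

Let $p=(1-q)_+$, so that $1-q^2\le2p$. By (2.14),
$$V^2+c_*G^2\le\tau^2w^2+2p+|\mathcal R|. \tag{3.5}$$
By (2.10), $\eta\le C_*(w+V+G)+C\kappa$. For small $\theta$ we can absorb the term $C_*\theta\eta^2$ and obtain
$$\eta^2\le C_*(w^2+p)+C\kappa^2,\qquad|\mathcal R|\le C_*\theta(w^2+p)+C\kappa^2. \tag{3.6}$$
Together with $q^2\le1+w^2+\mathcal R$, this gives (2).

Now let $q\ge q_*$. By (2.13), $p'\le-p+|\mathcal R|$ almost everywhere. By (3.5), $V\le\tau w+(2p+|\mathcal R|)^{1/2}$. Hence (2.15) gives
$$\begin{aligned}(w^2)'&\le-(1-\tau)w^2+2w(2p+|\mathcal R|)^{1/2}+C\kappa w\\&\le-\frac{1-\tau}2w^2+C_1(p+|\mathcal R|)+C\kappa^2,\end{aligned}$$
where $C_1\ge1$ depends only on $\tau$. Choose $M=2C_1$. Then
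$$\mathcal F'\le-\frac{1-\tau}2\mathcal F+3C_1|\mathcal R|+C\kappa^2 .$$
By (3.6), this implies (3) when $\theta$ is small. ∎

## 4. Examples

### 4.1. Symmetric configurations

By the Cauchy–Schwarz inequality, $1<S\le k$. Equality holds exactly when the sums $\sum_{j\ne i}|z_i-z_j|^{-2}$ do not depend on $i$, and $\mu$ is then their common value. This covers the orbits considered in [GJZ]. For them, (1.3) reads
$$\log\frac1{\delta_i(t)}=\Big(\frac92\sum_{j\ne1}|z_j-z_1|^{-2}\Big)^{1/3}t^{2/3}-\frac k3\log t+O(1).$$
No symmetry of the solution is required.

### 4.2. Three aligned points

Take $\mathbf z=(-z,0,z)$ with $|z|=1$. These points do not lie on a sphere, so they are not an orbit. The eigenvector $\mathbf e$ is proportional to $(1,\beta,1)$, where $\beta+\frac14=\mu$ and $\mu\beta=2$. Thus
$$\mu=\frac{\sqrt{129}+1}8,\qquad\beta=\frac{\sqrt{129}-1}8,\qquad S=\frac{(2+\beta)^2}{2+\beta^2}<3 .$$
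Pure $3$-bubbles concentrating at these points exist. In each of them, the ratio of the middle scale to either outer scale tends to $\beta$.

## Appendix A. Some estimates

### A.1. Proof of Lemma 2.1

We have $\|U_i^2\|_{4/3}\lesssim\sigma$. For $i\ne j$, splitting $\mathbb R^4$ into $B_i$, $B_j$ and the rest gives
$$\|U_i^2U_j\|_{4/3}\lesssim\sigma^2,\qquad\|U_iU_j\|_2^2\lesssim\sigma^4|\log\sigma|,\qquad\int U_i^3U_j=2\omega\alpha^2\delta_i\delta_jA_{ij}+O(\sigma^3). \tag{A.1}$$
The last formula uses $\int U_i^3=2\omega\alpha\delta_i$, and $U_j=\alpha\delta_jA_{ij}+O(\sigma r_i+\sigma^3)$ on $B_i$. Since $\int\nabla U_i\cdot\nabla U_j=\int U_i^3U_j$, it follows that
$$E(W,0)=kE_0-\omega\alpha^2\,\boldsymbol\delta\cdot A\boldsymbol\delta+O(\sigma^3). \tag{A.2}$$
By (A.1), the equation can be written as
$$u_{tt}=\Delta\phi+3\sum_jU_j^2\phi+\mathcal N,\qquad\|\mathcal N\|_{4/3}\lesssim\varrho^2. \tag{A.3}$$

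**The parameters.** Differentiate $\langle\phi,\delta_iU_i^2\psi_i^l\rangle=0$, using $\phi_t=u_t-W_t$. This gives a linear system for $(\dot{\boldsymbol\delta},\dot{\boldsymbol\xi})$ with right-hand side $O(\|u_t\|_2)$. Up to $O(\varrho)$, its matrix is diagonal with entries $\int\mathcal U^2(\psi^l)^2>0$. This proves the first bound in (2.2).

**The fast modes.** We have $(\Delta+3U_i^2)Y_i=\nu^2\delta_i^{-2}Y_i$ and $\langle\partial_tU_i,Y_i\rangle=0$. Furthermore,
$$\|Y_i\|_4\lesssim\sigma^{-1},\qquad\|\partial_tY_i\|_2+\|\partial_t(Y_i/\delta_i)\|_{4/3}\lesssim\varrho/\sigma .$$
For $j\ne i$, both $\langle U_j^2\phi,Y_i\rangle$ and $\langle\partial_tU_j,Y_i\rangle$ are $O(\varrho\sigma^2)$. Hence (A.3) gives
$$\frac d{dt}\langle u_t,Y_i\rangle=\frac{\nu^2}{\delta_i^2}\langle\phi,Y_i\rangle+O\Big(\frac{\varrho^2}\sigma\Big),\qquad\frac d{dt}\frac{\langle\phi,Y_i\rangle}{\delta_i}=\frac{\langle u_t,Y_i\rangle}{\delta_i}+O\Big(\frac{\varrho^2}\sigma\Big).$$
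This is the second bound in (2.2).

**The energy.** Let $Q(\phi)=\|\phi\|^2-3\sum_i\int U_i^2\phi^2$. Expanding $E(W+\phi,u_t)=kE_0$ with (A.1) and (A.2) gives
$$\|u_t\|_2^2+Q(\phi)=2\omega\alpha^2\,\boldsymbol\delta\cdot A\boldsymbol\delta+O(\varrho^3).$$
Since $2\nu\delta_i^{-1}\langle\phi,Y_i\rangle=y_i^+-y_i^-$, it remains to show that, for small $\sigma$ and $\phi$ as in (2.1),
$$Q(\phi)\ge c_*\|\phi\|^2-C_*\sum_i\delta_i^{-2}\langle\phi,Y_i\rangle^2 .$$

If this fails, there are parameters with $\sigma\to0$ and functions $\phi_n$ satisfying (2.1), with $\|\phi_n\|=1$, $\limsup Q(\phi_n)\le0$ and $\delta_i^{-1}\langle\phi_n,Y_i\rangle\to0$. Along a subsequence, $\delta_i\phi_n(\xi_i+\delta_i\,\cdot)$ converges weakly to some $f^i$, which is orthogonal to $Y$ and to all $\mathcal U^2\psi^l$.

Lower semicontinuity on the disjoint balls $B_i$ gives $\sum_i\|f^i\|^2\le1$. The form $\int\mathcal U^2f^2$ is weakly continuous on $\dot H^1$, so
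$$0\ge\lim Q(\phi_n)=\Big(1-\sum_i\|f^i\|^2\Big)+\sum_iQ_0(f^i).$$
All the terms on the right are nonnegative, so they vanish. Each $f^i$ then lies in the kernel, and hence $f^i=0$. This contradicts $\sum_i\|f^i\|^2=1$. ∎

### A.2. Proof of Proposition 2.3

Under (H′) we have $|\dot{\boldsymbol\delta}|+|\dot{\boldsymbol\xi}|+|\dot{\mathbf e}|\lesssim\sigma$. The function $h_i=u-U_i$ satisfies $\|h_i\|_{H^1(B_i)}\lesssim\sigma$. On the annulus $\operatorname{supp}\nabla\zeta_i$, the $H^1$ norm of $u$ is $O(\sigma)$. The local conservation laws below hold for our solutions by mollification, since $u^3\in L^1_{\rm loc}L^2$.

**Step 1: proof of (2.7) and (2.8).** Integration in polar coordinates gives
$$\langle\Phi_i,\Phi_j\rangle=\omega\big(L\mathbf 1_{i=j}+\tfrac12\log L\big)+O(1),$$
$$\langle U_j,\Phi_i\rangle=\alpha\omega\delta_j\big(L\mathbf 1_{i=j}+\tfrac12\log L\big)+O(\sigma),$$
and $\|\Phi\|_{4/3}\lesssim\kappa^{-1}$. Therefore $\|\Phi\|_2^2=\omega\ell+O(1)$ and
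$$a=\alpha\omega\ell\,\mathbf e\cdot\boldsymbol\delta+O\big(\sigma+|\boldsymbol\delta^\perp|\log L+\kappa^{-1}\|\phi\|\big).$$
This is the first part of (2.7). Also $|b|\lesssim\kappa\sigma$, so for every $f\in L^2$
$$|\langle u_t,f\rangle|\lesssim\sigma(\kappa+\eta)\,[f],\qquad[f]:=\|f\|_2+|\langle\Phi,f\rangle|. \tag{A.4}$$

Let $\lambda_i=m_i^{-2}\int\zeta_iuu_t$, which is $O(\kappa)$. We have $m_i\dot m_i=\lambda_im_i^2+O(\sigma^3)$. Hence
$$\dot L=O(\kappa),\qquad\frac{\dot\kappa}\kappa=O(\kappa^3),\qquad\frac d{dt}\log\tilde\delta_i=\lambda_i+O(\kappa^3). \tag{A.5}$$

We next estimate $\langle u,\Phi_t\rangle$, which has four parts.

- Differentiating $e^{-2L}$ gives a function of $L^{4/3}$ norm $O(\kappa\sigma)$. It contributes $O(\kappa\sigma)$.
- Differentiating $\kappa$ gives a function of $L^{4/3}$ norm $O(\kappa^2)$, supported where $u$ is $O(\sigma)$ in $L^4$. It contributes $O(\kappa^2\sigma)$.
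- Differentiating $\xi_i$ contributes $O(\sigma^2L)$. Indeed $\langle U_i,\nabla\Phi_i\rangle=0$, $\langle U_j,\nabla\Phi_i\rangle=O(\sigma)$ for $j\neq i$, and $\|\nabla\Phi_i\|_{4/3}\lesssim L$.
- Differentiating $\mathbf e$ contributes $O(\sigma^2L)$.

This proves the second part of (2.7).

Let $f_i=\zeta_i\big(u/(\alpha\tilde\delta_i)-\Phi_i\big)$. By (2.6), on $B_i$ we have $\Phi\lesssim(\sigma^2+r_i^2)^{-1}$ and
$$|f_i|\lesssim\frac{\kappa^2}{\sigma^2+r_i^2}+\frac{\sigma^2}{(\sigma^2+r_i^2)^2}+\frac{|h_i|}\sigma,\qquad\text{so that}\qquad[f_i]\lesssim1. \tag{A.6}$$
Consequently $\int\zeta_iu\Phi=\alpha\tilde\delta_i(\omega Le_i+O(1))$, and
$$\dot m_i=b\sqrt{\omega L}\;e_i+m_i^{-1}\int\zeta_iuv+O(\kappa^2\sigma).$$
The first terms form a multiple of $\mathbf e$. The second terms form a vector of length at most $\|v\|_2$, by the Cauchy–Schwarz inequality on the disjoint balls $B_i$. Since $|\dot{\mathbf e}|\lesssim\sigma$, (2.8) follows.

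**Step 2: the translations.** Define
$$P_i=\int\zeta_iu_t\nabla u,\qquad Z_i=\int\zeta_i\phi\nabla U_i,\qquad c_1=\|\partial_1\mathcal U\|_2^2. \tag{A.7}$$
We claim that
$$|P_i|\lesssim\sigma,\quad|\dot P_i|\lesssim\sigma^2,\quad|Z_i|\lesssim\sigma^2L,\quad\dot Z_i=P_i+c_1\dot\xi_i+O(\sigma^2L). \tag{A.8}$$

The first bound is clear. The second holds because $\partial_t(u_t\partial_lu)$ is a spatial divergence, so only integrals over the annulus remain. For the other two, note that $|\nabla U_i|+|\partial_t(\zeta_i\nabla U_i)|\lesssim\sigma(\sigma+r_i)^{-3}$, a function with $L^{4/3}(B_i)$ norm $O(\sigma L)$. Then use $\phi_t=u_t-W_t$ together with
$$\int\zeta_iu_t\nabla U_i=P_i+O(\sigma^2),\qquad-\int\zeta_iW_t\nabla U_i=c_1\dot\xi_i+O(\sigma^2).$$

Since $\int\zeta_iU_i\nabla U_i=0$, we also have $\int\zeta_i(u_t-\lambda_iu)\nabla U_i=P_i+O(\sigma^2L)$. The functions $\partial_lU_i$ are orthogonal in $L^2(\zeta_i\,dx)$, with squared norms at most $c_1$. Bessel's inequality gives
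$$\int\zeta_iu_t^2=\lambda_i^2m_i^2+\int\zeta_i(u_t-\lambda_iu)^2\ge\lambda_i^2m_i^2+\frac{|P_i|^2}{c_1}-C\sigma^3L. \tag{A.9}$$

**Step 3: the local Pohozaev identity.** Fix $i$. Write $r=r_i$ and $\mathcal Tf=f+r\partial_rf$, and define
$$\beta_i=-\int\zeta_iu_t\,\mathcal Tu-\frac{P_i\cdot Z_i}{c_1},\qquad\mathcal P(f)=\int\zeta'(r)\Big(\partial_rf\;\mathcal Tf-\frac r2|\nabla f|^2\Big).$$
We use the identities
$$\Delta f\;\mathcal Tf=\operatorname{div}\Big(\nabla f\;\mathcal Tf-\frac{x-\xi_i}2|\nabla f|^2\Big),\qquad f^3\,\mathcal Tf=\operatorname{div}\Big(\frac{x-\xi_i}4f^4\Big). \tag{A.10}$$
They give
$$-\frac d{dt}\int\zeta_iu_t\mathcal Tu=\int\Big(\zeta_i+\frac r2\zeta'(r)\Big)u_t^2+\mathcal P(u)+\dot\xi_i\cdot P_i+O(\sigma^3).$$
By (A.8), $\frac d{dt}(P_i\cdot Z_i)=|P_i|^2+c_1\dot\xi_i\cdot P_i+O(\sigma^3L)$. Since $\Phi$ is bounded on the annulus,
$$\Big|\int\frac r2\zeta'(r)u_t^2\Big|\le\theta\|v\|_2^2+C\kappa^2\sigma^2 .$$
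With (A.9) we obtain
$$\dot\beta_i\ge\lambda_i^2m_i^2+\mathcal P(u)-\theta\eta^2\sigma^2-C\kappa^2\sigma^2. \tag{A.11}$$

Now set
$$H=\alpha\sum_{j\ne i}\tilde\delta_jr_j^{-2},\qquad F=\alpha\tilde\delta_ir^{-2}+H .$$
On the annulus, $W=F+O(\kappa^2\sigma)$ in $C^1$. Thus $\mathcal P(u)=\mathcal P(F+\phi)+O(\kappa^2\sigma^2)$. We expand $\mathcal P(F+\phi)$ in powers of $\phi$.

*The term without $\phi$.* The function $F$ is harmonic in the punctured ball. By (A.10), the integral of $\partial_rF\,\mathcal TF-\frac r2|\nabla F|^2$ over a sphere centred at $\xi_i$ does not depend on the radius. Letting the radius tend to zero, we find the value $-2\omega\alpha\tilde\delta_iH(\xi_i)$. Hence
$$\mathcal P(F)=2\omega\alpha^2\tilde\delta_i\,(A\tilde{\boldsymbol\delta})_i .$$

*The quadratic term.* By Hardy's inequality, $|\mathcal P(\phi)|\le C_*\theta\|\phi\|^2$.

*The linear term.* Polarize (A.10). Since $F$ and $\mathcal TF=-\alpha\tilde\delta_ir^{-2}+\mathcal TH$ are harmonic in the punctured ball, this term equals
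$$-\int_{r>0}\phi\,\Delta(\zeta_i\mathcal TF)=-\big\langle\phi,\Delta\big(\alpha\tilde\delta_i(1-\zeta_i)r^{-2}+\zeta_i\mathcal TH\big)\big\rangle .$$
Introduce the smooth, compactly supported function
$$\Psi_i=(1-\zeta_i)\,\chi(\kappa r)\,r^{-2}+\frac{\zeta_i\,\mathcal TH}{\alpha\tilde\delta_i}.$$
We have $\|\Delta((1-\chi(\kappa r))r^{-2})\|_{4/3}\lesssim\kappa$. So the linear term is $-\alpha\tilde\delta_i\langle\phi,\Delta\Psi_i\rangle+O(\kappa\eta\sigma^2)$.

Inserting the three terms into (A.11) gives
$$\dot\beta_i\ge\lambda_i^2m_i^2+2\omega\alpha^2\tilde\delta_i(A\tilde{\boldsymbol\delta})_i-\alpha\tilde\delta_i\langle\phi,\Delta\Psi_i\rangle-\sigma^2\big(C_*\theta\eta^2+C\kappa^2\big). \tag{A.12}$$

**Step 4: proof of (2.9).** Define
$$D_i=\frac{\beta_i}{\alpha\tilde\delta_i}+\langle u_t,\Psi_i\rangle,\qquad D=\sum_ie_iD_i .$$
We have $-\mathcal Tu=u-(r\partial_r+2)u$. On $B_i$,
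$$|(r\partial_r+2)u|\lesssim\frac{\sigma^3}{(\sigma^2+r^2)^2}+r|\nabla h_i|+|h_i|,$$
so $[\zeta_i(r\partial_r+2)u]\lesssim\sigma$. By (A.4) and (A.8),
$$\beta_i=\lambda_im_i^2+O\big(\sigma^2(\kappa+\eta)\big). \tag{A.13}$$
Moreover $\lambda_im_i^2/(\alpha\tilde\delta_i)=\langle u_t,\zeta_i\Phi_i+f_i\rangle$ and $[\Psi_i-(1-\zeta_i)\Phi_i]\lesssim1$. With (A.4) and (A.6) we get
$$D_i=\langle u_t,\Phi_i\rangle+O\big(\sigma(\kappa+\eta)\big).$$
This proves the first part of (2.9).

The function $\Psi_i$ is bounded in $L^4\cap L^\infty$, and $\|U_j^2\phi\|_1\lesssim\sigma^2$. By (A.5), $\partial_t\Psi_i$ is the sum of a function of $L^2$ norm $O(\kappa^3)$ and a function supported in $B_i$ and bounded by $C\kappa$. Hence (A.3) and (A.4) give
$$\frac d{dt}\langle u_t,\Psi_i\rangle=\langle\phi,\Delta\Psi_i\rangle+O\big(\sigma(\kappa^2+\kappa\eta)\big). \tag{A.14}$$
By (A.5), (A.13) and $\lambda_im_i^2=O(\sigma^2/\kappa)$,
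$$\beta_i\,\frac d{dt}\log\tilde\delta_i=\lambda_i^2m_i^2+O\big(\sigma^2(\kappa^2+\kappa\eta)\big). \tag{A.15}$$

We now differentiate $D_i$ and use (A.12), (A.14) and (A.15). The terms $\lambda_i^2m_i^2$ cancel, and so do the terms $\langle\phi,\Delta\Psi_i\rangle$. With (2.6) we are left with
$$\dot D_i\ge2\omega\alpha\,(A\boldsymbol\delta)_i-\sigma\big(C_*\theta\eta^2+C\kappa^2\big).$$
Multiply by $e_i>0$ and sum over $i$. Since $\mathbf e\cdot A\boldsymbol\delta=\mu\,\mathbf e\cdot\boldsymbol\delta$ and $\dot e_iD_i=O(\sigma^2/\kappa)$, this gives the second part of (2.9). ∎
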